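\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb, amsmath}
\numberwithin{equation}{section}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\Aone}{\mathbb{A}^1}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Nm}{\mathrm{Nm}\,}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\codim}{\mathrm{codim}\,}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\sLag}{s_{\mathrm{Lag}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[The Lagrangian Segre stratification]{A short proof of the Choe--Hitching theorems\\ on Lagrangian subbundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

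\begin{document}

\begin{abstract}
Choe and Hitching found the sharp upper bound on the Lagrangian Segre
invariant $\sLag$ of a symplectic bundle over a curve, and showed that the
associated strata are irreducible of the expected dimension. We deduce both
results, in every rank and every genus $g \ge 2$, from one codimension formula.
Apart from generalities on moduli of bundles, the proof needs only a change of
local frame and line bundles on an \'etale double cover.
\end{abstract}

\maketitle

\section{Introduction}

Fix a smooth complex projective curve $X$ whose genus $g$ is at least two. The
Segre invariants of a vector bundle over $X$ record the largest degree of a
subbundle of each rank. Their sharp upper bound is due to Hirschowitz
\cite{Hir}, and the strata which they cut out in the moduli space were
described by Brambila-Paz--Lange \cite{BPL} and Russo--Teixidor i Bigas
\cite{RT}. For a principal $G$-bundle and a parabolic subgroup $P \subset G$
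there is a similar invariant, which Holla and Narasimhan \cite{HN} bounded by
$g \cdot \dim (G/P)$. See Hitching--Zamora \cite{HZ} for recent work in this
generality.

Our concern is the symplectic group. Let $W$ be a \emph{symplectic bundle}, that
is, a vector bundle of rank $2n$ with a nondegenerate alternating form
$W \otimes W \to \cO_X$. A subsheaf on which the form vanishes is
\emph{isotropic}; it is \emph{Lagrangian} if moreover its rank is $n$. Put
\[
\sLag(W) := -(n+1) \max \{ \deg E : E \subset W \text{ a Lagrangian subbundle} \}
\]
and
\[
\nu := \tfrac12 \, n(g-1).
\]
We write $\cM_{2n}$ for the moduli space of semistable symplectic bundles of
rank $2n$, and $\cM_{2n}^e$ for the locus where $\sLag \le (n+1)e$. We will give
new proofs of the following two theorems of Choe and Hitching.

\begin{theorem}[{\cite[Theorem 1.4]{CH1}}] \label{bound}
Every symplectic bundle $W$ of rank $2n$ satisfies
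\[
\sLag(W) \ \le \ (n+1) \lceil \nu \rceil \ = \ \tfrac12 \bigl( n(n+1)(g-1) + (n+1)\varepsilon \bigr),
\]
where $\varepsilon \in \{0,1\}$ has the parity of $n(g-1)$. Equality holds for
general $W \in \cM_{2n}$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.5]{CH1}, \cite[Theorem 1.1]{CH2}}] \label{strata}
For every integer $e$ with $1 \le e \le \nu$, the locus $\cM_{2n}^e$ is closed and
irreducible, and
\[
\dim \cM_{2n}^e \ = \ \tfrac12 \, n(3n+1)(g-1) + (n+1)e .
\]
In particular, $\dim \cM_4^e = 7(g-1) + 3e$ for $1 \le e \le g-1$.
\end{theorem}

In \cite{CH1}, Theorem \ref{bound} and the rank four case of Theorem
\ref{strata} are obtained by relating Lagrangian subbundles, through symmetric
principal parts, to secant varieties in extension spaces. The dimensions of
these varieties are found from the Terracini Lemma and a vanishing theorem,
whose proof uses Hirschowitz' lemma on tensor products of general bundles. The
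sequel \cite{CH2} gives a simpler proof of the bound and treats the strata in
all ranks. It proceeds by dimension counts on secant varieties, taking account
of the ways in which two Lagrangian subbundles can meet, and it quotes
Hirschowitz' bound for vector bundles.

The proof below uses none of these tools, and no result on Segre invariants of
vector bundles. We work in the stack of \emph{all} symplectic bundles. There the
locus $\sLag \le (n+1)e$ is irreducible, and its codimension is the least value
of $h^1(X, \Sym^2 F)$ on bundles $F$ of rank $n$ and degree $e$ (Theorem
\ref{formula}). A single explicit $F$ computes this value (Lemma
\ref{nonspecial}). The existence of stable bundles in each stratum then follows
by comparing codimensions (Lemma \ref{stable}).

The closest model for this argument is the treatment of vector bundles by Russo
and Teixidor i Bigas \cite[\S1]{RT}. From them we take the use of tangent spaces
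to find the dimension of a stratum, and of elementary transformations to pass
from one stratum to the next. The symplectic transformations which we use are
those of Biswas--G\'omez \cite{BG} and Choe--Chung--Lee \cite{CCL}, written in a
local frame. The deformation theory is standard; compare Holla \cite{Hol} and
Cheong--Choe--Hitching \cite[\S2]{CCH}. Testing a generic vanishing statement on
direct images from an \'etale cover is also a known device; see for instance
Mehta--Pauly \cite[\S4]{MP}. What we add is the example proving Lemma
\ref{nonspecial}, the argument for Lemma \ref{stable}, and the observation that
these few ingredients suffice.

Here is the plan. The codimension formula is established in \S2. Theorems
\ref{bound} and \ref{strata} are deduced in \S3 and \S4.1 respectively. In \S4.2,
which is not needed for either theorem, we recover the uniqueness of maximal
Lagrangian subbundles proven in \cite[\S4]{CH1}. The two explicit constructions,
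which depend on nothing else in the paper, are carried out in \S5.

\section{Lagrangian pairs and a codimension formula}

\subsection{Moduli of symplectic bundles}

Let $\cB$ be the stack of symplectic bundles of rank $2n$ over $X$. Such a
bundle is \emph{stable} (resp.\ \emph{semistable}) if all its nonzero isotropic
subbundles have negative (resp.\ nonpositive) degree. We take the following
foundational facts for granted.

\begin{enumerate}
\item[(A)] For a linear algebraic group $H$, the stack of principal $H$-bundles
over $X$ is algebraic, locally of finite type and smooth. The first order
deformations of a bundle $Q$ are classified by $H^1(X, \ad\, Q)$, functorially in
$H$ (see \cite{Beh}, \cite{Wang}).
\item[(B)] The stack of vector bundles of given rank and degree is irreducible,
and contains stable bundles (see \cite{LP}).
\item[(C)] The stable and semistable loci $\cB^s \subset \cB^{ss}$ are nonempty
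and open in $\cB$. The variety $\cM_{2n}$ has dimension $n(2n+1)(g-1)$, and the
classifying map $q \colon \cB^{ss} \to \cM_{2n}$ is surjective and closed. A
stable bundle has finitely many automorphisms, and is the only point in its
fiber of $q$ (Ramanathan \cite{Ram}).
\end{enumerate}

For any integer $e$, let $\cB^e \subset \cB$ be the locus of bundles having a
Lagrangian subbundle of degree $\ge -e$. Thus
$\cM_{2n}^e = q(\cB^e \cap \cB^{ss})$. Both loci are closed, by (C) and the usual
semicontinuity statement:

\begin{lemma} \label{closed}
For fixed $r \ge 1$ and $d$, the bundles having an isotropic subbundle of rank
$r$ and degree $\ge d$ form a closed subset of $\cB$.
\end{lemma}

\begin{proof}
It is equivalent to have an isotropic subsheaf of rank $r$ and degree exactly
$d$. In any family, these subsheaves form a closed subset of a relative Quot
scheme, which is proper over the base.
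\end{proof}

\begin{remark}
Although we will not need it, $\sLag$ is constant on the fibers of $q$, so the
definition of $\cM_{2n}^e$ is unambiguous. Indeed, let $I$ be an isotropic
subbundle of degree zero in a semistable $W$. A Lagrangian subbundle of
$I^\perp/I$ pulls back to one of the same degree in $W$. Conversely, a Lagrangian
$E \subset W$ induces the Lagrangian subsheaf $(E \cap I^\perp)/(E \cap I)$ of
$I^\perp/I$. This has degree $\ge \deg E$, since $I$ and $W/I^\perp \cong I^*$ are
semistable of degree zero. So $\sLag(W)$ depends only on $I^\perp/I$, and is
unchanged on passing to the associated graded bundle.
\end{remark}

\subsection{Lagrangian pairs}

Let $\cP_e$ be the stack of pairs $(W,E)$, where $W \in \cB$ and $E \subset W$ is
a Lagrangian subbundle of degree exactly $-e$. Let
$f_e \colon \cP_e \to \cB$ be the map forgetting $E$. Every vector bundle $E$ of
rank $n$ and degree $-e$ occurs in a pair, namely the split pair
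$(E \oplus E^*, E)$.

\begin{lemma} \label{pairs}
The stack $\cP_e$ is smooth and irreducible. The cokernel of the differential
$df_e$ at $(W,E)$ is $H^1(X, \Sym^2 E^*)$.
\end{lemma}

\begin{proof}
A pair is a principal bundle for the stabilizer of a Lagrangian subspace of
$\cc^{2n}$, so $\cP_e$ is smooth by (A). In symplectic frames adapted to $E$, the
transition matrices of $W$ have the form
$\left( \begin{smallmatrix} A & B \\ 0 & D \end{smallmatrix} \right)$. The matrices
$\left( \begin{smallmatrix} A & tB \\ 0 & D \end{smallmatrix} \right)$ form a
symplectic cocycle for every $t \in \Aone$, and so connect $(W,E)$ to the split
pair. By (B), it follows that $\cP_e$ is connected, hence irreducible.

By (A), the map $df_e$ is induced on $H^1$ by the inclusion in the exact sequence
\[
0 \to \ad(W,E) \to \ad(W) = \Sym^2 W^* \to \Sym^2 E^* \to 0 .
\]
As $H^2$ vanishes on a curve, its cokernel is $H^1(X, \Sym^2 E^*)$.
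\end{proof}

The images of the various $f_e$ are linked by the next lemma, proven in \S5.1.

\begin{lemma} \label{hecke}
For any $(W,E) \in \cP_e$ there is a family of symplectic bundles $W_t$ over
$\Aone$ such that $W_0 = W$, and $W_t \in f_{e+1}(\cP_{e+1})$ for all $t \neq 0$.
\end{lemma}

\subsection{The codimension formula}

\begin{theorem} \label{formula}
The stack $\cB$ and all the loci $\cB^e$ are irreducible, and
\[
\codim \cB^e \ = \ \min \{ h^1(X, \Sym^2 F) : F \text{ a bundle of rank $n$ and degree $e$} \} .
\]
\end{theorem}

\begin{proof}
The closed set $\cB^e$ is the union of the $f_k(\cP_k)$ for $k \le e$. By Lemma
\ref{hecke}, each of these lies in the closure of the next. Hence $\cB^e$ is the
closure of $f_e(\cP_e)$, and is irreducible by Lemma \ref{pairs}. Every
symplectic bundle has a Lagrangian subbundle, obtained by saturating a
Lagrangian subspace of its generic fiber. So $\cB$ is the increasing union of
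the $\cB^e$, and is irreducible too.

For a morphism of smooth complex varieties, generic smoothness shows that the
codimension of the closure of the image is the generic, and so the least, corank
of the differential. This applies to $f_e$ after base change to a smooth chart
of $\cB$ meeting $\cB^e$, which alters neither codimension nor corank. The
formula now follows from Lemma \ref{pairs}, with $F = E^*$.
\end{proof}

\section{The sharp bound on $\sLag$}

Call a bundle over a curve \emph{nonspecial} if its $H^0$ or its $H^1$ vanishes;
equivalently, if $h^1 = \max \{ 0, -\chi \}$. The following is a form of the
vanishing theorem of \cite[\S5.2]{CH1}. We prove it directly in \S5.2.

\begin{lemma} \label{nonspecial}
For all $n \ge 1$ and $e \in \mathbb{Z}$ there is a vector bundle $F$ of rank $n$
and degree $e$ such that $F \otimes F$, and therefore also its direct summand
$\Sym^2 F$, is nonspecial.
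\end{lemma}

By Riemann--Roch, $\chi(\Sym^2 F) = (n+1)(e - \nu)$ for every $F$ of rank $n$ and
degree $e$. As $h^1 \ge \max \{ 0, -\chi \}$ always holds, Theorem \ref{formula}
and Lemma \ref{nonspecial} give:

\begin{corollary} \label{codim}
For every integer $e$, we have
$\codim \cB^e = (n+1) \max \{ 0, \nu - e \}$. \qed
\end{corollary}

\begin{proof}[Proof of Theorem \ref{bound}]
The closed subset $\cB^{\lceil \nu \rceil}$ has codimension zero in the
irreducible stack $\cB$, so it is all of $\cB$. This is the bound. The closed
subset $\cB^{\lceil \nu \rceil - 1}$ has positive codimension, so some stable
bundle lies outside it. By (C), the complement of
$\cM_{2n}^{\lceil \nu \rceil - 1}$ is then open and dense in $\cM_{2n}$, and there
equality holds.
\end{proof}

\section{The strata in arbitrary rank}

\subsection{Stability and dimension}

To carry Corollary \ref{codim} over to the moduli space, we only need $\cB^e$ to
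meet the stable locus.

\begin{lemma} \label{stable}
For $e \ge 1$, a general point of $\cB^e$ is stable.
\end{lemma}

\begin{proof}
The complement of $\cB^s$ is $\cB^0 \cup \cZ$, where $\cZ$ consists of the bundles
having an isotropic subbundle of degree $\ge 0$ and rank strictly between $0$ and
$n$. Both sets are closed by Lemma \ref{closed}. As $\cB^e$ is irreducible, it is
enough to see that it is contained in neither.

By Corollary \ref{codim} we have $\codim \cB^e < \codim \cB^0$, so
$\cB^e \not\subset \cB^0$. Next, take a stable vector bundle $E$ of rank $n$ and
degree zero. Then $E \oplus E^*$ belongs to $\cB^0 \subset \cB^e$. Any subbundle of
$E \oplus E^*$ of degree $\ge 0$ is semistable of degree zero, with
Jordan--H\"older factors among $E$ and $E^*$, so its rank is a multiple of $n$.
Thus $E \oplus E^* \notin \cZ$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{strata}]
By Theorem \ref{formula} and Lemma \ref{stable}, the set $\cB^e \cap \cB^{ss}$ is
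irreducible, and its general point is stable. By (C), its image $\cM_{2n}^e$ is
closed and irreducible, and has the same codimension in $\cM_{2n}$ as $\cB^e$ has
in $\cB$. Corollary \ref{codim} now gives
\[
\dim \cM_{2n}^e = n(2n+1)(g-1) - (n+1)(\nu - e) = \tfrac12 \, n(3n+1)(g-1) + (n+1)e . \qedhere
\]
\end{proof}

\subsection{A complement on maximal subbundles}

In rank four, \cite[Theorem 4.5]{CH1} also describes the Lagrangian subbundles of
maximal degree in a general member of each stratum. This too can be read off
from $df_e$. (For odd $n(g-1)$, a slightly wider range of uniqueness is obtained
in \cite{CH2}.)

\begin{proposition}
Let $W \in \cM_{2n}^e$ be general, where $1 \le e \le \nu$. Then $W$ has finitely
many Lagrangian subbundles of degree $-e$, and exactly one if $e \le \nu - 1$.
\end{proposition}

\begin{proof}
The tangent space to the fiber of $f_e$ at $(W,E)$ is $H^0(X, \Sym^2 E^*)$, which
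vanishes for a general pair by Lemma \ref{nonspecial}. So
$\dim \cP_e = \dim \cB^e$. Therefore the fiber over a general $W \in \cB^e$ is
finite and nonempty, and lies in any prescribed dense open subset of $\cP_e$. In
particular, we may assume that at each point $(W,E)$ of this fiber the image of
$df_e$ is the tangent space to $\cB^e$. By Serre duality, the annihilator of this
image is
\[
N = H^0(X, K_X \otimes \Sym^2 E) \ \subset \ H^0(X, K_X \otimes \Sym^2 W).
\]
Thus $N$ does not depend on $E$, and has dimension $(n+1)(\nu - e)$.

Let $e \le \nu - 1$. We may also assume that $E$ has a subsheaf $E_1$ of colength
one with $\Sym^2 E_1^*$ nonspecial: this is an open condition on $E$, and it is
nonempty by Lemma \ref{nonspecial}, as one may choose $E_1$ first. Suppose
$(W,E')$ is a second point of the fiber. Then
$N = H^0(X, K_X \otimes \Sym^2 H)$, where $H = E \cap E'$ has rank $r < n$. The
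colength of $\Sym^2 (H \cap E_1)$ in $\Sym^2 H$ is at most $r + 1 \le n$. Hence
\[
(n+1)(\nu - e - 1) \ = \ h^0(X, K_X \otimes \Sym^2 E_1) \ \ge \ (n+1)(\nu - e) - n ,
\]
which is absurd.
\end{proof}

\section{Proofs of Lemmas \ref{hecke} and \ref{nonspecial}}

\subsection{A symplectic Hecke transformation}

\begin{proof}[Proof of Lemma \ref{hecke}]
Choose $x \in X$ and a local parameter $z$ at $x$. Near $x$, choose a symplectic
frame $a_1, \ldots, a_n, b_1, \ldots, b_n$ of $W$ in which the $a_i$ span $E$. Let
$W_t$ be the bundle which equals $W$ away from $x$, and near $x$ has the frame
\[
a_1 + \frac{t}{z} \, b_1, \ a_2, \ \ldots, \ a_n, \ b_1, \ \ldots, \ b_n .
\]
This frame is again symplectic, so the $W_t$ form an algebraic family of
symplectic bundles, with $W_0 = W$. Write a rational section of $E$ as
\[
\sum_{i=1}^n u_i a_i \ = \ u_1 \Bigl( a_1 + \frac{t}{z} \, b_1 \Bigr) + \sum_{i=2}^n u_i a_i - \frac{t u_1}{z} \, b_1 .
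\]
For $t \ne 0$, it is regular at $x$ as a section of $W_t$ if and only if all the
$u_i$ are regular at $x$ and $u_1(x) = 0$. So the Lagrangian subbundle of $W_t$
which agrees with $E$ away from $x$ is a subsheaf of $E$ of colength one. Its
degree is $-e-1$.
\end{proof}

\subsection{A nonspecial tensor square}

A general line bundle of any given degree over a curve of genus $\gamma$ is
nonspecial. For degree $< \gamma$ this holds because the effective line bundles
depend on fewer than $\gamma$ parameters, and the other degrees follow by Serre
duality. We reduce Lemma \ref{nonspecial} to this fact.

\begin{proof}[Proof of Lemma \ref{nonspecial}]
Let $\pi \colon Y \to X$ be a connected \'etale double cover, with involution
$\sigma$ and $\pi_* \cO_Y = \cO_X \oplus \eta$. For a line bundle $L$ over $Y$, the
bundle $\pi_* L$ has rank two and the same degree as $L$. Moreover
$\pi^* \pi_* L = L \oplus \sigma^* L$ and $L \otimes \sigma^* L = \pi^* \Nm L$. So for
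line bundles $L, L'$ over $Y$ and $M$ over $X$, the projection formula gives
\begin{equation} \label{products}
\begin{aligned}
\pi_* L \otimes M &= \pi_* (L \otimes \pi^* M), \\
\pi_* L \otimes \pi_* L' &= \pi_* (L \otimes L') \oplus \pi_* (L \otimes \sigma^* L'), \\
\pi_* L \otimes \pi_* L &= \pi_* (L^2) \oplus \Nm L \oplus (\eta \otimes \Nm L).
\end{aligned}
\end{equation}
In each line, every summand on the right has the same slope as the left side.

According as $n = 2m$ or $n = 2m+1$, put
\[
F = \pi_* L_1 \oplus \cdots \oplus \pi_* L_m \qquad \text{or} \qquad F = \pi_* L_1 \oplus \cdots \oplus \pi_* L_m \oplus M .
\]
Give every summand but the last the degree $g-1$, and give the last the degree
which makes $\deg F = e$. By (\ref{products}), the cohomology of $F \otimes F$ is a
direct sum of cohomology groups of the line bundles
\[
\begin{array}{ll}
L_i^2, \quad L_i \otimes L_j, \quad L_i \otimes \sigma^* L_j \ \ (i \neq j), \quad L_i \otimes \pi^* M & \text{over } Y, \\[3pt]
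\Nm L_i, \quad \eta \otimes \Nm L_i, \quad M^2 & \text{over } X,
\end{array}
\]
the terms involving $M$ being omitted if $n$ is even. Squaring and the norm are
surjective on Jacobians, so as the $L_i$ and $M$ vary, each bundle in this list
runs through all line bundles of its degree. For a general choice, therefore, all
of them are nonspecial.

Finally, at most one summand of $F$ has slope different from $\frac12 (g-1)$. So
the summands of $F \otimes F$ either all have slope $\le g-1$ or all have slope
$\ge g-1$. Since $\pi_*$ preserves $\chi$, the listed line bundles either all have
$\chi \le 0$ or all have $\chi \ge 0$. In the first case
$H^0(X, F \otimes F) = 0$, and in the second $H^1(X, F \otimes F) = 0$.
\end{proof}

\end{document}
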